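\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Str}{\mathsf{Str}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}

\title[Uniform spectral asymptotics in thin Dirac waveguides]{Uniform spectral asymptotics for two-dimensional Dirac operators in thin waveguides}
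\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirac operator with infinite mass boundary conditions in a waveguide of width $2\eps$ around a $C^{1,1}$ planar curve whose curvature $\kappa$ vanishes at infinity. We show that, if $\eps\|\kappa\|_\infty$ is below an absolute constant, then for every mass $m\in\R$ all discrete eigenvalues are simple and are enclosed, one by one, by means of two explicit perturbations of
\[
-\frac{d^2}{ds^2}-\frac{E_1'(m\eps)^2}{4}\,\kappa^2 ,
\]
where $E_1(m\eps)/\eps$ is the threshold of the essential spectrum. This gives thin-width asymptotics which are uniform in the mass and in the index of the eigenvalue. They connect the known potentials $-\kappa^2/\pi^2$ and $-\kappa^2/4$, and they remain accurate for large negative masses, where the gap is exponentially small. For Lipschitz curvature the remainder is $\cO(\eps^3)$, and this order is optimal.
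\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Exner and \v{S}eba \cite{ES} discovered that bending a strip creates eigenvalues of the Dirichlet Laplacian. In a thin strip these are described by the operator $-\frac{d^2}{ds^2}-\frac{\kappa^2}{4}$ on the base curve, see Duclos and Exner \cite{DE}. Krej\v{c}i\v{r}\'{\i}k and \v{S}ediv\'akov\'a \cite{KS} justified this limit without any differentiability of the curvature $\kappa$.

The relativistic model, a Dirac operator with infinite mass boundary conditions, was introduced by Borrelli, Briet, Krej\v{c}i\v{r}\'{\i}k and Ourmi\`eres-Bonafos \cite{BBKOB}. They located the thresholds $\pm E_1(m\eps)/\eps$ of the essential spectrum and studied the limits $\eps\to0$ and $m\to+\infty$ separately. Borrelli, Kerraoui and Ourmi\`eres-Bonafos \cite{BKOB} then proved that the positive eigenvalues satisfy
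\begin{equation}\label{eq:old}
\lambda_j=\frac{E_1(m\eps)}{\eps}+\frac2\pi\,\mu_j\,\eps+\cO(\eps^2),
\end{equation}
where $\mu_j$ is the $j$-th negative eigenvalue of $-\frac{d^2}{ds^2}-\frac{\kappa^2}{\pi^2}$. In their theorem the curve is $C^4$ with $\kappa',\kappa''$ bounded, and both $m\ge0$ and $j$ are fixed. Kerraoui \cite{K} treated closed curves. Le Treust, Ourmi\`eres-Bonafos and Raymond \cite{LOR} gave a microlocal proof of these expansions, with remainder $o(\eps)$, for smooth curves and fixed $m\in\R$.

Two questions raised in \cite[\S\S1.2--1.3]{BBKOB} are not addressed by these results. Can the smoothness of $\kappa$ be dropped? Which effective operator appears if $\eps\to0$ and $m\to+\infty$ simultaneously? We answer both by a two-sided inequality with absolute constants. It holds for bounded curvature, for all real masses and for all eigenvalues at once, and it gives the optimal remainder in \eqref{eq:old}.

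The proof does not approximate the operator. We show that its eigenvalue equation is \emph{exactly} equivalent to a Sturm--Liouville equation whose coefficients depend analytically on $\kappa\in L^\infty(\R)$. The idea is the centre manifold reduction for elliptic equations in cylinders, due to Kirchg\"assner \cite{Ki} and, in the non-autonomous case, to Mielke \cite{M}. The main work is to make this reduction uniform as $m\eps\to\pm\infty$. We also use the spinor rotation of \cite{BBKOB}, the supersymmetry of the transverse operator as in \cite{LOR}, and local averages of the curvature in the spirit of \cite{KS}.

\subsection{Main result}
Let $\gamma:\R\to\R^2$ be a unit speed curve with $\gamma'$ Lipschitz, and let $\Gamma$ be its image. Write $\gamma'=(\cos\theta,\sin\theta)$, $\nu=(-\sin\theta,\cos\theta)$ and $\kappa=\theta'\in L^\infty(\R)$. On $\Str:=\R\times(-1,1)$ put $\Phi_\eps(s,t):=\gamma(s)+\eps t\nu(s)$, and let $\Omega_\eps:=\Phi_\eps(\Str)$. Our assumptions are:
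\begin{enumerate}[label=(\Alph*)]
\item $\|\kappa\|_{L^\infty(\{|s|>a\})}\to0$ as $a\to\infty$;
\item $\delta:=\eps\|\kappa\|_\infty<1$ and $\Phi_\eps$ is injective.
\end{enumerate}
With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, the outer normal $\nu_\eps$ and $m\in\R$, set
\begin{gather*}
\cD_\Gamma(\eps,m):=-i\sigma_1\partial_1-i\sigma_2\partial_2+m\sigma_3,\\
\dom\cD_\Gamma(\eps,m):=\{u\in H^1(\Omega_\eps,\C^2):-i\sigma_3(\sigma\cdot\nu_\eps)u=u\text{ on both sides of }\Omega_\eps\}.
\end{gather*}
Let $E_1(m)$ be the smallest positive eigenvalue of the transverse operator
\begin{equation}\label{eq:T}
T:=-i\sigma_2\frac{d}{dt}+m\sigma_3,\qquad \dom T:=\{w\in H^1((-1,1),\C^2):\sigma_1w(\pm1)=\mp w(\pm1)\}.
\end{equation}
We abbreviate
\[
E:=E_1(m\eps),\qquad \alpha:=E_1'(m\eps).
\]
The number $\alpha$ lies in $(0,1]$. It equals $2/\pi$ for $m=0$, tends to $1$ as $m\eps\to+\infty$, and is exponentially small as $m\eps\to-\infty$. The effective form and the form measuring the error are defined on $H^1(\R)$ by
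\[
q_\alpha[y]:=\int_\R\Big(|y'|^2-\frac{\alpha^2\kappa^2}{4}|y|^2\Big)ds,\qquad
v_\eps[y]:=\int_\R\big(\delta^2\kappa^2+\omega_\eps^2\big)|y|^2ds,
\]
where
\[
\omega_\eps(s)^2:=\int_{-1}^1|\kappa(s+\eps x)-\kappa(s)|^2dx .
\]
For a closed semibounded form $q$ we write $\mu_j(q):=\inf_{\dim F=j}\sup_{y\in F\setminus\{0\}}q[y]/\|y\|^2$. By the min-max principle, this is the $j$-th eigenvalue below the essential spectrum if there is one, and the bottom of the essential spectrum otherwise. Likewise, $\lambda_j$ denotes the $j$-th positive discrete eigenvalue of $\cD_\Gamma(\eps,m)$, and $\lambda_j:=E/\eps$ if there are fewer than $j$ of them.

\begin{thm}\label{thm:main}
There are absolute constants $\delta_0,C_0>0$ with the following property. Assume {\rm(A)}, {\rm(B)} and $\delta\le\delta_0$, and let $m\in\R$. Then $\cD_\Gamma(\eps,m)$ is self-adjoint, its spectrum is symmetric, and its essential spectrum is $\R\setminus(-E/\eps,E/\eps)$. All its discrete eigenvalues are simple and non-zero, and for every $j\ge1$
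\begin{equation}\label{eq:main}
\mu_j\big(q_\alpha-C_0\alpha^2v_\eps\big)\ \le\ \lambda_j^2-\frac{E^2}{\eps^2}\ \le\ \mu_j\big(q_\alpha+C_0\alpha^2v_\eps\big).
\end{equation}
\end{thm}

The error in \eqref{eq:main} is a potential which vanishes at infinity and carries the same factor $\alpha^2$ as the main term. The inequality is therefore informative arbitrarily close to the threshold, and also when $\alpha$ is exponentially small. To state some consequences, let $q_e:=q_{2/\pi}$ be the effective form of \cite{BKOB}, and let $J$ be the number of its negative eigenvalues.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thm:main} the following holds.
\begin{enumerate}
\item\label{c1} Let $w_\eps:=\sup_{a\in\R}\int_a^{a+1}\omega_\eps^2\,ds$. For all $m\in\R$ and $j\ge1$,
\begin{equation}\label{eq:asym}
\Big|\lambda_j-\frac E\eps-\frac{\eps}{2E}\,\mu_j(q_\alpha)\Big|\le C_\kappa\,\frac{\alpha^2}{E}\,\eps\,(\eps^2+w_\eps),
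\end{equation}
where $C_\kappa$ depends only on $\|\kappa\|_\infty$, and $\alpha^2/E\le2$. One always has $w_\eps\to0$ as $\eps\to0$. If $\kappa$ is Lipschitz or lies in $H^1(\R)$, then $w_\eps=\cO(\eps^2)$.
\item\label{c2} Let $m$ be fixed and $\int(1+|s|)\kappa^2ds<\infty$. For small $\eps$ there are $J$ or $J+1$ positive discrete eigenvalues. There are exactly $J$ if $y''+\pi^{-2}\kappa^2y=0$ has no non-trivial bounded solution.
\item\label{c3} Let $\kappa\in L^2(\R)\setminus\{0\}$. If $\eps\to0$ and $m\eps\to-\infty$, at any relative speed, then
\[
\frac E\eps-\lambda_1\sim |m|^3\eps^4e^{-6|m|\eps}\,\|\kappa\|_{L^2}^4 .
\]
\end{enumerate}
\end{cor}

The order $\eps^3$ in \eqref{eq:asym} cannot be improved, even for smooth curves.

\begin{prop}\label{prop:opt}
Let $m=0$ and $\kappa=\beta\kappa_0$, where $\kappa_0\in C_c^\infty(\R)\setminus\{0\}$ and $\beta>0$ is fixed and small enough. Then
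\[
\liminf_{\eps\to0}\ \eps^{-3}\Big(\lambda_1-\frac{\pi}{4\eps}-\frac2\pi\mu_1(q_e)\,\eps\Big)>0 .
\]
\end{prop}

\begin{rem}
Let $\kappa$ be Lipschitz, fix $m\in\R$ and $j\le J$, and let $y_j$ be a normalized $j$-th eigenfunction of $q_e$. By \cite[\S3]{LOR}, $E_1(x)=\frac\pi4+\frac2\pi x+(\frac2\pi-\frac{16}{\pi^3})x^2+\cO(x^3)$. Hence \eqref{eq:asym} and first order perturbation theory identify the remainder in \eqref{eq:old} as
\[
-\frac{8m}{\pi^3}\Big(2\mu_j(q_e)+\Big(1-\frac8{\pi^2}\Big)\int_\R\kappa^2|y_j|^2ds\Big)\eps^2+\cO(\eps^3).
\]
We have not tried to compute $\delta_0$ and $C_0$, and we make no claim for $\delta_0<\delta<1$.
\end{rem}

\section{Preliminaries}
In \S\ref{ss:av} we compare non-local potentials with local ones. The transverse operator is described in \S\ref{ss:tr}, and the waveguide is straightened in \S\ref{ss:tub}.

Theorem \ref{thm:main} is invariant under the dilation $(\eps,m,\kappa,\lambda)\mapsto(1,m\eps,\eps\kappa(\eps\,\cdot),\eps\lambda)$. So, until its proof is complete, \emph{we take $\eps=1$}, $\delta=\|\kappa\|_\infty$ and $\omega=\omega_1$. The letters $C,c,r$ denote positive absolute constants which may change from line to line. In particular they do not depend on $m$. The same holds for $\cO(\cdot)$ and $\asymp$ unless stated otherwise. Scalar products are antilinear in the first argument. With an absolute constant $\eta>0$, chosen in \S\ref{ss:slow}, we put
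\[
\|\psi\|_\eta:=\|e^{-\eta|s|}\psi\|_{L^2},\qquad \|\kappa\|_*:=\|e^{-\eta|s|/2}\kappa\|_{L^2(\R)},\qquad \kappa_s:=\kappa(s+\cdot).
\]
We fix an even function $0\le\rho\in C_c^\infty((-1,1))$ with $\int\rho=1$.

\subsection{The effective potential}\label{ss:av}
For real $\kappa\in L^\infty(\R)$ let
\[
\tilde\kappa:=\rho*\kappa,\qquad \Delta(s):=\|\kappa_s-\tilde\kappa(s)\|_*,\qquad \cR[y]:=\delta^2\|y'\|^2+v_1[y].
\]

\begin{prop}\label{prop:av}
For $y\in H^1(\R)$,
\begin{equation}\label{eq:av1}
\int_\R\big(\Delta(s)^2+\delta^2\|\kappa_s\|_*^2\big)|y|^2ds\le C\cR[y].
\end{equation}
Let $B$ be a real symmetric bilinear form with $|B(u,v)|\le C\|u\|_*\|v\|_*$, unchanged when $u,v$ are replaced by $u(-\cdot),v(-\cdot)$. Then
\begin{equation}\label{eq:av2}
\Big|\int_\R\big(B(\kappa_s,\kappa_s)-B(1,1)\kappa(s)^2\big)|y|^2ds\Big|\le C\cR[y].
\end{equation}
\end{prop}

\begin{proof}
Let $a_n$ be the mean of $\kappa$ on $I_n:=s+[\frac n2,\frac{n+1}2]$. Then $\int_{I_n}|\kappa-a_n|^2+|a_{n\pm1}-a_n|^2\le C\int_{I_n}\omega^2$, and so
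\[
\int_{I_n}|\kappa-a_0|^2\le C(1+|n|)\sum_{|l|\le|n|}\int_{I_l}\omega^2 .
\]
Since $\Delta(s)\le C\|\kappa_s-a_0\|_*$, the weight in \eqref{eq:av1} is at most $Ce^{-\eta|\cdot|/2}*V$, where $V:=\omega^2+\delta^2\kappa^2\le C\delta^2$. Now \eqref{eq:av1} follows from $\int V|y(\cdot+x)|^2\le2\int V|y|^2+2x^2\|V\|_\infty\|y'\|^2$.

Consider first $B_0(u,v):=\int\rho uv$. We have $\rho*\kappa^2-\kappa^2=(k*\kappa^2)'$, where $k(x):=\int_{-\infty}^x\rho-1_{x>0}$ is odd, bounded and supported in $[-1,1]$. Hence $|k*\kappa^2|\le C\delta\Delta$. After an integration by parts, the left side of \eqref{eq:av2} is at most $C\int\delta\Delta|y||y'|\le C\cR[y]$.

Subtracting $B(1,1)B_0$, we may now assume $B(1,1)=0$. Then
\[
B(\kappa_s,\kappa_s)=2\tilde\kappa(s)B(1,\kappa_s)+\cO(\Delta(s)^2).
\]
Moreover $B(1,u)=\int bu$, with $b$ even, $\int b=0$ and $\|e^{\eta|x|/2}b\|\le C$. Thus $b=k'$ with $k$ odd, and $\|e^{\eta|x|/2}k\|\le C$ by Young's inequality. It follows that $B(1,\kappa_s)=(k*\kappa)'(s)$ and $|k*\kappa|+|\tilde\kappa'|\le C\Delta$. Integrating by parts again, we get the bound $C\int(\Delta^2|y|^2+\delta\Delta|y||y'|)\le C\cR[y]$.
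\end{proof}

\subsection{The transverse Dirac operator}\label{ss:tr}
Let $e_\pm:=(1,\pm1)^\top/\sqrt2$ and $M:=1+\max(m,0)$. Let $k_1^2<k_2^2<\dots$ be the eigenvalues of $-\frac{d^2}{dt^2}$ on $(-1,1)$ with the conditions $a(-1)=0$ and $a'(1)+ma(1)=0$. The first one may be negative. Let $\phi>0$ be the normalized first eigenfunction. By monotonicity in $m$,
\[
k_2>\tfrac\pi2\quad(m\in\R),\qquad\qquad \tfrac\pi4\le k_1<\tfrac\pi2,\quad k_2\ge\tfrac{3\pi}4\quad(m\ge0).
\]

\begin{prop}\label{prop:tr}
The operator $T$ is self-adjoint and anticommutes with $\sigma_1$. Its spectrum consists of the simple eigenvalues $\pm E_n$, where $E_n=(m^2+k_n^2)^{1/2}>0$. Moreover:
\begin{enumerate}
\item $\varphi_\pm:=(\phi(-t)e_+\pm\phi(t)e_-)/\sqrt2$ are normalized eigenfunctions for $\pm E$;
\item $\alpha=\int\phi(t)\phi(-t)dt=-2E\langle\varphi_-,t\varphi_+\rangle=2E\int t\phi^2dt$, so that $0<\alpha\le\min(1,2E)$;
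\item for $m\ge0$, both $E-m$ and the second component of $\varphi_+$ are $\cO(1/M)$, and for $m\le0$ one has $E\le\frac\pi4$;
\item for $m=-\tau\to-\infty$ one has $E\sim2\tau e^{-2\tau}$, $\alpha\sim2E$ and $\phi(t)\le C\sqrt\tau e^{-\tau(1-t)}$;
\item $\alpha M\asymp E$ for $m\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}
For $w=ae_-+be_+$ the boundary conditions read $a(-1)=b(1)=0$, and
\[
Tw=(a'+ma)e_++(-b'+mb)e_- .
\]
The two first order operators are invertible, adjoint to each other, and exchanged by $t\mapsto-t$. This gives the spectrum and (1). The Feynman--Hellmann formula gives $\alpha=\langle\varphi_+,\sigma_3\varphi_+\rangle$, and (2) follows from $[T,t]=-i\sigma_2$. In particular $E$ increases with $m$, and $E_1(0)=\frac\pi4$. For $m\ge0$, $\varphi_+$ is proportional to $(\cos k_1t,-\frac{k_1}{E+m}\sin k_1t)^\top$, whence (3). For large $\tau$, $\phi$ is proportional to $\sinh(q(t+1))$ with $q=\tau\tanh2q>0$, and $E=\tau/\cosh2q$, whence (4). Finally, $\alpha M/E$ is continuous and positive, with limits $1$ at $+\infty$ and $2$ at $-\infty$.
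\end{proof}

Define $\Pi w:=(\langle\varphi_+,w\rangle,\langle\varphi_-,w\rangle)^\top\in\C^2$ and $S:=\diag(1,M)$. Then
\begin{equation}\label{eq:Pi}
\Pi\sigma_1=\sigma_1\Pi,\qquad \Pi T=E\sigma_3\Pi,\qquad |S\Pi w|\le C\|Sw\|,\qquad \|S\Pi^*S^{-1}\|\le C.
\end{equation}

\subsection{The operator in tubular coordinates}\label{ss:tub}
Put $p:=-i\partial_s$, $h:=1-t\kappa$, and let $\langle\cdot,\cdot\rangle_h$ be the scalar product of $L^2(\Str,\C^2;h\,ds\,dt)$. The map $u\mapsto e^{i\theta\sigma_3/2}u\circ\Phi_1$ transforms $\cD_\Gamma(1,m)$ unitarily into
\[
\cD:=h^{-1}\big(\sigma_1p+\tfrac i2\kappa\sigma_2\big)+T,\qquad \dom\cD=\sD:=\{\psi\in H^1(\Str,\C^2):\sigma_1\psi(\cdot,\pm1)=\mp\psi(\cdot,\pm1)\}.
\]
We keep the weight $h$, so that $\kappa$ is never differentiated. With $D_0:=\sigma_1p+T$,
\begin{gather*}
L(\kappa,\lambda):=h(\cD-\lambda)=\sigma_1p+h^{1/2}(T-\lambda)h^{1/2}=D_0-\lambda-\kappa U_\lambda,\\
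U_\lambda:=t(T-\lambda)-\tfrac i2\sigma_2=(T-\lambda)t+\tfrac i2\sigma_2 .
\end{gather*}
By Fourier transform in $s$, the operator $D_0$ is self-adjoint on $\sD$, its spectrum is $\R\setminus(-E,E)$, and
\begin{equation}\label{eq:D0}
\|D_0\psi\|^2=\|p\psi\|^2+\|T\psi\|^2,\qquad \|\kappa U_0\psi\|\le\delta\big(\|D_0\psi\|+\tfrac12\|\psi\|\big).
\end{equation}

For $m\ge0$ we shall also use the form of the square. Let $\cD^\circ:=\cD-m\sigma_3$ and
\[
N_\psi(s)^2:=\int_{-1}^1\big(|\nabla\psi|^2+|\psi|^2\big)dt+m\sum_\pm|\psi(s,\pm1)|^2 .
\]
An integration by parts gives, for $u,\psi\in\sD$,
\[
\mathfrak a_\kappa(u,\psi):=\langle\cD u,\cD\psi\rangle_h-m^2\langle u,\psi\rangle_h=\langle\cD^\circ u,\cD^\circ\psi\rangle_h+m\int_{\partial\Str}h\langle u,\psi\rangle\,ds .
\]
Hence $|(\mathfrak a_\kappa-\mathfrak a_0)(u,\psi)|\le C\int|\kappa|N_uN_\psi\,ds$ for $\delta\le\frac12$. Also $\mathfrak a_0[\psi]=\int N_\psi^2ds-\|\psi\|^2\ge k_1^2\|\psi\|^2$. For small $\delta$ it follows that
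\begin{equation}\label{eq:sq}
\mathfrak a_\kappa[\psi]\ge(1-C\delta)k_1^2\|\psi\|_h^2\qquad(m\ge0).
\end{equation}

\begin{prop}\label{prop:basic}
For small $\delta$, the operator $\cD$ is self-adjoint, its spectrum is symmetric, and every eigenvalue satisfies $M(E-|\lambda|)\le C\delta$. Under {\rm(A)} its essential spectrum is $\R\setminus(-E,E)$.
\end{prop}

\begin{proof}
By \eqref{eq:D0} and the Kato--Rellich theorem, $h\cD$ is self-adjoint in the flat $L^2$ space. So $\cD$ is self-adjoint in the weighted one. It anticommutes with $\psi\mapsto\sigma_1\bar\psi$. The eigenvalue bound follows from \eqref{eq:sq} if $m\ge0$, and from \eqref{eq:D0} if $m\le0$. A singular Weyl sequence for $\cD$ or $D_0$ is bounded in $H^1$ and tends to $0$ in $L^2$ on bounded sets. It can thus be cut off so that its supports escape to infinity. By (A) it is then a Weyl sequence for the other operator too.
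\end{proof}

\section{An exact reduction to the base curve}
In \S\ref{ss:slow} we construct the solutions of $L(\kappa,\lambda)\psi=0$ which grow slowly along the guide. In \S\ref{ss:sys} we show that they are governed by a $2\times2$ differential system. In \S\ref{ss:tun} we prove that the coefficients of this system are exponentially small when $m\to-\infty$.

In this section $\kappa$ is any small element of $L^\infty(\R,\C)$, and (A), (B) are not used. We write $\lambda=E+z/M$ with $z\in\C$ small, and $L:=L(\kappa,\lambda)$.

\subsection{Slow solutions}\label{ss:slow}
Let $\sD_\eta:=\{\psi:e^{-\eta|s|}\psi\in\sD\}$. A \emph{slow solution} is a function $\psi\in\sD_\eta$ with $L\psi=0$. If $\psi$ is a slow solution for $\kappa$, then $\psi(s+\cdot,\cdot)$ is one for $\kappa_s$. Applying $MS^{-1}\Pi=\sigma_1S\sigma_1\Pi$ to the equation, we find that $f:=S\Pi\psi$ satisfies
\begin{equation}\label{eq:f}
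\sigma_1pf+H_0f=\kappa\,\mathcal U\psi,\qquad H_0:=\diag\Big(-z,-\frac{E+\lambda}M\Big),\qquad \mathcal U:=H_0S\Pi t-\tfrac12\sigma_1S\Pi\sigma_3 .
\end{equation}
Here $|H_0|\le C$, and $|\mathcal Uw|\le C\|Sw\|$ by \eqref{eq:Pi}. For $\kappa=0$ we have the solutions
\[
f^0(s):=e^{-is\sigma_1H_0},\qquad \Psi^0:=\Pi^*S^{-1}f^0 .
\]
Since $(\sigma_1H_0)^2=\lambda^2-E^2=\cO(z)$, we have $|f^0(s)|\le Ce^{\eta|s|/2}$ for small $z$.

\begin{prop}\label{prop:slow}
One can choose $\eta,r>0$ so that the following holds for all $m\in\R$. For $\|\kappa\|_\infty,|z|<r$ there is a $2\times2$ matrix $\Psi=\Psi(\kappa,z)$ whose columns are slow solutions, depending holomorphically on $(\kappa,z)$, with
\[
S\Pi\Psi|_{s=0}=I,\qquad \|S(\Psi-\Psi^0)\|_\eta\le C\|\kappa\|_* .
\]
For real $(\kappa,z)$ these columns span the space of slow solutions. If $m\le0$, then also $\|T(\Psi-\Psi^0)\|_\eta\le C\|\kappa\|_*$.
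\end{prop}

\begin{proof}
\emph{The case $m\le0$.} Here $S=I$. Equip $\sD_\eta$ with the norm $\|p\psi\|_\eta+\|T\psi\|_\eta+\|\psi\|_\eta$. We claim that
\[
\psi\mapsto\big((D_0-E)\psi,\ \Pi\psi(0)\big)
\]
maps $\sD_\eta$ bijectively onto $e^{\eta|s|}L^2\times\C^2$, with inverse bounded by $C$. On the range of $\Pi^*$ this is Duhamel's formula, because $|f^0(s)|\le C(1+|s|)$ for $z=0$. On $\ker\Pi$ we have $|D_0|\ge E_2\ge\frac\pi2\ge2E$. So $D_0-E$ is invertible there and $\|D_0(D_0-E)^{-1}\|\le2$. Conjugation by $e^{-\eta|s|}$ adds a term of norm $\eta$, and the claim follows from \eqref{eq:D0} for small $\eta$.

Replacing $D_0-E$ by $L$ changes the map by $\cO(\|\kappa\|_\infty+|z|)$. A Neumann series gives $\Psi$, and the estimates follow from $L(\Psi-\Psi^0)=\kappa U_\lambda\Psi^0$.

\emph{The case $m>0$.} The preceding argument is not uniform as $m\to\infty$, so we solve $(\cD+m)(\cD-\lambda)\psi=0$ instead. For real $(\kappa,z)$ let
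\[
\mathfrak b_{\kappa,z}(u,\psi):=\langle(\cD+m)u,(\cD-\lambda)\psi\rangle_h=\mathfrak a_\kappa(u,\psi)-(\lambda-m)\langle u,(\cD^\circ+m\sigma_3+m)\psi\rangle_h .
\]
The coefficients are rational in $(\kappa,z)$, and we extend them holomorphically. Since $\lambda-m=\cO(1/M)$,
\begin{equation}\label{eq:b}
|(\mathfrak b_{\kappa,z}-\mathfrak b_{0,z'})(u,\psi)|\le C\int_\R\big(|\kappa|+|z-z'|\big)N_uN_\psi\,ds .
\end{equation}
Equip $\sD_{\pm\eta}$ with the norms $\|N_\psi\|_{\pm\eta}$. The form defines an operator $\mathcal B_{\kappa,z}$ from $\sD_\eta$ to the antidual of $\sD_{-\eta}$. We claim that $\mathcal B_{0,0}=(D_0+m)(D_0-E)$ has a two-dimensional kernel and a right inverse bounded by $C$.

For real $x$ with $|x|\ge E_2$ we have $(x+m)(x-E)\ge\frac14(x^2-m^2)$. This is clear for $x<0$, and for $x>0$ it follows from
\[
\frac{x-E}{x-m}\ge\frac{E_2-E}{E_2-m}=\frac{k_2^2-k_1^2}{k_2^2}\cdot\frac{E_2+m}{E_2+E}\ge\frac59\cdot\frac12 .
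\]
Thus $\mathfrak b_{0,0}[\psi]\ge\frac14\mathfrak a_0[\psi]\ge c\int N_\psi^2$ on $\ker\Pi$. The weights change the form by $\cO(\eta)$, so the Lax--Milgram lemma inverts this block for small $\eta$. On the range of $\Pi^*$, write $\Pi\psi=(u_+,u_-)^\top$. The equation with right side $(g_+,g_-)^\top$ is the triangular system
\[
pv=g_+,\qquad (p^2+k_1^2)u_-=g_-+(E-m)v,\qquad pu_+=v+(E-m)u_- .
\]
In the weighted spaces, $p^2+k_1^2:H^1\to H^{-1}$ is uniformly invertible, and $p:L^2\to H^{-1}$ and $p:H^1\to L^2$ are onto, with the constants as kernel. This proves the claim.

By \eqref{eq:b}, $\mathcal B_{\kappa,z}$ also has a two-dimensional kernel, and a holomorphic right inverse $\mathcal Q$ bounded by $C$. Put $\widetilde\Psi:=\Psi^0-\mathcal Q\mathcal B_{\kappa,z}\Psi^0$. As $\mathcal B_{0,z}\Psi^0=0$, \eqref{eq:b} gives $\|N_{\widetilde\Psi-\Psi^0}\|_\eta\le C\|\kappa\|_*$.

Let $(\kappa,z)$ be real. Slow solutions lie in $\ker\mathcal B_{\kappa,z}$. Conversely, let $\psi\in\ker\mathcal B_{\kappa,z}$ and $v:=e^{-\eta|s|}(\cD-\lambda)\psi\in L^2$. Then $v\in\dom\cD^*=\sD$ and $\cD v=-mv+i\eta\operatorname{sgn}(s)h^{-1}\sigma_1v$. Therefore $\mathfrak a_\kappa[v]=\eta^2\|h^{-1}v\|_h^2$, and \eqref{eq:sq} forces $v=0$. So the slow solutions are exactly the elements of $\ker\mathcal B_{\kappa,z}$. In particular $L\widetilde\Psi=0$ for real parameters, and hence for complex ones.

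The second row of the equation reads $(m+\lambda)\psi_2=(\cD^\circ\psi)_2$, and $|m+\lambda|\ge cM$. Subtracting the same identity for $\Psi^0$, we get $\|S(\widetilde\Psi-\Psi^0)\|_\eta\le C\|\kappa\|_*$. By \eqref{eq:f}, $S\Pi\widetilde\Psi-f^0$ is then $\cO(\|\kappa\|_*)$ in $H^1(-1,1)$. We take $\Psi:=\widetilde\Psi\,(S\Pi\widetilde\Psi|_{s=0})^{-1}$.
\end{proof}

\subsection{The effective system}\label{ss:sys}
The coefficients of the reduced equation depend on $\kappa$ non-locally, in the following controlled way.

\begin{defin}
A scalar or matrix valued functional $a(\kappa)$ is \emph{regular} if it is holomorphic for $\|\kappa\|_\infty<r$ and $a(\kappa)=a_0+a_1(\kappa)+a_2(\kappa)$, with $a_1$ linear and
\[
|a_0|\le C,\qquad|a_1(\kappa)|\le C\|\kappa\|_*,\qquad|a_2(\kappa)|\le C\|\kappa\|_*^2 .
\]
If $a$ depends on $m$ or on other parameters, $r$ and $C$ must not.
\end{defin}

Regularity is preserved by products and by integration over a parameter, in particular by Cauchy integrals in $z$. After decreasing $r$, it is also preserved by composition with a function that is holomorphic and bounded on a ball of fixed radius around $a_0$. If $a$ is regular and even, Cauchy's estimates for $x\mapsto a_2(x\kappa)/x^2$ and polarization give, for $\|\kappa\|_\infty\le r/2$,
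\begin{equation}\label{eq:even}
a(\kappa)=a_0+B_a(\kappa,\kappa)+\cO\big(\|\kappa\|_\infty^2\|\kappa\|_*^2\big),\qquad |B_a(u,v)|\le C\|u\|_*\|v\|_* ,
\end{equation}
with $B_a$ symmetric and bilinear.

\begin{prop}\label{prop:sys}
There is a regular $2\times2$ matrix $\sH(\kappa,z)$, holomorphic also in $|z|<r$, with $\sH(0,z)=H_0$. For real $(\kappa,z)$ it is Hermitian and has the following properties.
\begin{enumerate}
\item There is a linear bijection $\psi\mapsto g$, compatible with translations of $(\kappa,\psi)$, from the slow solutions onto the solutions of
\begin{equation}\label{eq:sys}
\sigma_1pg+\sH(\kappa_s,z)g=0,\qquad s\in\R .
\end{equation}
One has $\psi\in\sD$ if and only if $g\in L^2(\R,\C^2)$, and such solutions form a space of dimension at most one.
\item $\sH(-\kappa,z)=\sigma_3\overline{\sH(\kappa,z)}\sigma_3$ and $\sH(\kappa(-\cdot),z)=\overline{\sH(\kappa,z)}$.
\item If $m\le0$ and $\lambda=0$, then $\sH$ is a multiple of $\sigma_3$.
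\end{enumerate}
\end{prop}

\begin{proof}
Let $f:=S\Pi\Psi$. By \eqref{eq:f},
\[
f(s)=f^0(s)+i\int_0^sf^0(s-x)\sigma_1\kappa(x)\,\mathcal U\Psi(x)\,dx .
\]
For $|s|\le1$, replacing $\Psi$ by $\Psi^0$ in the integral costs $\cO(\|\kappa\|_*^2)$. So $f(s)$ is regular. With $F:=\rho*f$, so are $F(0)$ and $F'(0)$.

Write $a^\dagger(\kappa,z):=a(\bar\kappa,\bar z)^*$. For real parameters, the current
\[
\sJ:=M\int_{-1}^1\Psi^\dagger\sigma_1\Psi\,dt
\]
does not depend on $s$, because $T-\lambda-\kappa(s)U_\lambda$ is symmetric. By holomorphy the same holds for complex parameters. Put $v:=\Psi-\Psi^0$. Averaging in $s$ and using $S\sigma_1S=M\sigma_1$, we get
\begin{equation}\label{eq:J}
\sJ=\int_\R\rho\,\big(f^{0\dagger}\sigma_1f+f^\dagger\sigma_1f^0-\sigma_1\big)ds+\int_\Str\rho\,(Sv)^\dagger\sigma_1Sv\,ds\,dt .
\end{equation}
Hence $\sJ$ is regular. For $\kappa=0$ we have $\sJ=\sigma_1$, and $F$ equals $f^0$ times a constant scalar $1+\cO(z)$. Near $s=0$ we can therefore define
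\begin{equation}\label{eq:H}
Y:=F\sJ^{-1}F^\dagger\sigma_1,\qquad G:=Y^{-1/2}F,\qquad \sH(\kappa,z):=i\sigma_1G'(0)G(0)^{-1},
\end{equation}
the root being given by its power series at $I$. Thus $\sH$ is a fixed holomorphic function of $F(0),F^\dagger(0),\sJ$, which are close to $I,I,\sigma_1$, and of $(F'(0),F'^\dagger(0))$, in which it is linear. So $\sH$ is regular. For $\kappa=0$ we get $G=f^0$ and $\sH=H_0$.

Now let $(\kappa,z)$ be real. If $\Psi$ is multiplied on the right by a constant invertible matrix, then so is $F$, and $Y$ is unchanged. Moreover
\begin{equation}\label{eq:cocycle}
\Psi(\kappa,z)(s+\cdot,\cdot)=\Psi(\kappa_s,z)f(s),
\end{equation}
and $f(s)$ is invertible, since the columns on the left form a basis of slow solutions for $\kappa_s$. Hence $Y(s)$ is close to $I$ for all $s$, the matrix $G$ is defined on $\R$, and $i\sigma_1G'(s)G(s)^{-1}=\sH(\kappa_s,z)$. From $Y^*=\sigma_1Y\sigma_1$ we obtain
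\[
G^*\sigma_1G=F^*\sigma_1Y^{-1}F=\sJ .
\]
Differentiating this identity shows that $\sH$ is Hermitian. It also shows that $|\det G|$ is a positive constant, so \eqref{eq:sys} cannot have two independent $L^2$ solutions.

The bijection in (1) is $\Psi a\mapsto Ga$, $a\in\C^2$. By \eqref{eq:cocycle}, $|g(s)|\asymp|S\Pi\psi(s)|$. For the same reason this quantity controls the $H^1$ norm of $\psi$ on $(s-1,s+1)\times(-1,1)$, with a constant independent of $s$. This proves (1).

The three maps $\psi\mapsto\sigma_3\bar\psi(s,-t)$, $\psi\mapsto\bar\psi(-s,t)$ and, for $\lambda=0$, $\psi\mapsto\sigma_1\bar\psi$ send slow solutions for $\kappa$ to slow solutions for $-\kappa$, $\kappa(-\cdot)$ and $\kappa$, respectively. They replace $(F,\sJ)$ by $(\sigma_3\bar F,-\bar\sJ)$, by $(\bar F(-\cdot),\bar\sJ)$ and, when $S=I$, by $(\sigma_1\bar F,\bar\sJ)$. In each case $G$ is transformed like $F$. This gives (2). In the third case it gives $\sH=-\sigma_1\bar\sH\sigma_1$, which for a Hermitian matrix is (3).
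\end{proof}

\subsection{Large negative masses}\label{ss:tun}
For $m=-\tau\to-\infty$, the modes $\phi(t)e_-$ and $\phi(-t)e_+$ concentrate on opposite sides of the strip, and the gap is due to tunnelling between them. We need a bound on this effect with no loss in the exponent or in the power of $\tau$.

\begin{prop}\label{prop:tun}
There is an absolute $\tau_0$ such that $E^{-1}\sH$ is regular for $m\le-\tau_0$ and $|\lambda|\le2E$.
\end{prop}

\begin{proof}
For large $\tau$ the disc $|z|<r$ contains the disc $|\lambda|\le r/2$. By Cauchy's formula, $\lambda^{-1}(\sH-\sH|_{\lambda=0})$ is regular for $|\lambda|\le r/4$. So it suffices to treat $\lambda=0$. Put
\[
n_v(t):=\|e^{-\eta|s|}v(\cdot,t)\|_{L^2(\R)},\qquad \se(d):=e^{-\tau d}\log\Big(e+\frac1{\tau d}\Big).
\]

\emph{Step 1: an interior estimate.} We claim that for $v\in\sD_\eta$ and $|t|<1$,
\begin{equation}\label{eq:cauchy}
n_v(t)\le C\Big(\sum_\pm\se(1\mp t)\,n_v(\pm1)+\int_{-1}^1\se(|t-t'|)\,n_{Lv}(t')\,dt'+e^{-3\tau}\|v\|_\eta\Big).
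\end{equation}
The boundary condition plays no role, and by density we may take $v\in C_c^\infty(\overline\Str,\C^2)$. In terms of modified Bessel functions, the fundamental solution of $-i\sigma\cdot\nabla-\tau\sigma_3$ is
\[
\mathcal G(x)=\frac{\tau}{2\pi}\Big(iK_1(\tau\varrho)\frac{\sigma\cdot x}{\varrho}-K_0(\tau\varrho)\sigma_3\Big),\qquad\varrho:=(x_1^2+x_2^2)^{1/2}.
\]
Fix $(s,t)$ and normalize $\theta(s')=\int_s^{s'}\kappa$. For $|s'-s|\le6$ let
\[
x:=(0,t-t')-\int_s^{s'}(1-t'\kappa)(\cos\theta,\sin\theta),\qquad \mathcal K(s',t'):=\mathcal G(x)e^{-i\theta(s')\sigma_3/2}.
\]
For small real $\kappa$ we have $x=\Phi_1(s,t)-\Phi_1(s',t')$, and $\Phi_1$ is bi-Lipschitz on this piece of the strip. Let $\chi(s')$ be a cutoff equal to $1$ for $|s'-s|\le5$ and supported in $|s'-s|<6$. Green's formula gives
\[
v(s,t)=\int_\Str\mathcal K\,(\chi Lv-i\chi'\sigma_1v)\,ds'dt'+\sum_\pm\pm\, i\int_\R(\mathcal K\,h\chi\sigma_2v)(s',\pm1)\,ds' .
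\]
Now let $\kappa$ be small and complex, and put $d:=|t-t'|$. We have $x_1=(s-s')(1+\cO(\delta))$ and $x_2=t-t'+\cO(\delta(s-s')^2)$. Hence $\varrho^2=d^2+(s-s')^2(1+\cO(\delta))$, and so
\[
\Re\varrho\ge\big(d^2+\tfrac12(s-s')^2\big)^{1/2}=:\varrho_0,\qquad |\mathcal K|\le C\tau K_1(\tau\varrho_0).
\]
Here we used $|K_j(w)|\le K_j(\Re w)$ and $K_0\le K_1$. Both sides of Green's formula are thus holomorphic in $\kappa$, and it remains true for complex $\kappa$. The bound $K_1(a)\le Ce^{-a}(a^{-1/2}+a^{-1})$ gives $\int_\R\tau K_1(\tau\varrho_0)ds'\le C\se(d)$, and $|\mathcal K|\le Ce^{-3\tau}$ on the support of $\chi'$. Young's inequality in $s$ now yields \eqref{eq:cauchy}.

\emph{Step 2: the solution attached to the side $t=1$.} Let $\psi:=\Psi e_-$, $\psi^0:=\Psi^0e_-$, $v:=\psi-\psi^0$ and $\sk:=\|\kappa\|_*$. Since $f^0=e^{-sE\sigma_2}$ and $\Pi^*e_\pm=\phi(\mp t)e_\pm$,
\[
|\psi^0|+|U_0\psi^0|\le Ce^{\eta|s|/2}\,\Theta(t),\qquad\Theta(t):=\sqrt\tau\big(e^{-\tau(1-t)}+Ee^{-\tau(1+t)}\big).
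\]
As $Lv=\kappa U_0\psi^0$, we get $n_{Lv}\le C\sk\Theta$. Define $\ell(w):=\langle e_+,\Pi w\rangle=\int\phi(-t)\langle e_+,w\rangle dt$. For $w\in\dom T$,
\begin{equation}\label{eq:trace}
|w(\pm1)|\le C\sqrt\tau\big(\|w\|+\tau^{-1}\|Tw\|\big),\qquad |w(-1)|\le C\sqrt\tau\big(|\ell(w)|+\tau^{-1}\|Tw\|\big).
\end{equation}
The first bound follows from $\|w'\|\le\|Tw\|+\tau\|w\|$. For the second, apply the first to $w-\Pi^*\Pi w$, and use $E_2\ge\tau$ and $\phi(-1)=0$.

By Proposition \ref{prop:slow} and \eqref{eq:trace}, $n_v(1)\le C\sqrt\tau\,\sk$, and $X:=\tau^{-1/2}n_v(-1)$ is finite. Since $\Theta(t')\le e^{\tau|t-t'|}\Theta(t)$, estimate \eqref{eq:cauchy} gives
\begin{equation}\label{eq:n}
n_v(t)\le C\sqrt\tau\,\big(\sk\,\se(1-t)+(X+E\sk)\,\se(1+t)\big).
\end{equation}
We show that $X\le CE\sk$, using $E\asymp\tau e^{-2\tau}$ throughout. We have $|\ell(Tw)|\le E\|w\|$ and $|\ell(U_0w)|\le E\|w\|+\int\phi(-t)|w|dt$. Therefore
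\begin{equation}\label{eq:lU}
|\ell(U_0\psi^0)|\le CEe^{\eta|s|/2},\qquad\|\ell(U_0v)\|_\eta\le C(E\sk+X).
\end{equation}
The function $\ell(v)$ vanishes at $s=0$, and $p\,\ell(v)=-\ell(Tv)+\kappa\,\ell(U_0\psi^0)+\kappa\,\ell(U_0v)$. Hence
\[
\|\ell(v)\|_\eta\le C(E\sk+\delta X).
\]
Take a cutoff $0\le\chi_1(t)\le1$ equal to $1$ for $\tau(1+t)\le\log\tau$ and to $0$ for $\tau(1+t)\ge1+\log\tau$, with $|\chi_1'|\le2\tau$. From \eqref{eq:n} and $n_{Lv}\le C\sk\Theta$ we get
\begin{gather*}
\|\chi_1v\|_\eta\le C(E\sk+X),\qquad\|\chi_1'v\|_\eta\le C(\tau E\sk+X),\qquad\|\chi_1Lv\|_\eta\le CE\sk,\\
\|\ell((1-\chi_1)v)\|_\eta\le C(E\sk+\tau^{-2}X).
\end{gather*}
By \eqref{eq:D0}, $\|Tu\|_\eta\le C(\|Lu\|_\eta+\|u\|_\eta)$ on $\sD_\eta$. So $\|T\chi_1v\|_\eta\le C(\tau E\sk+X)$. The second bound in \eqref{eq:trace}, applied to $\chi_1v$, now gives
\[
X\le CE\sk+C(\delta+\tau^{-1})X .
\]
For small $r$ and large $\tau_0$ we conclude that $X\le CE\sk$.

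\emph{Step 3: conclusion.} Write all matrices in the basis $(e_+,e_-)$, in which $\sigma_1$ is diagonal and $\sigma_3$ is off-diagonal. The entry $\ell(\psi)=\langle e_+,fe_-\rangle$ of $f$ vanishes at $s=0$, and
\[
p\,\ell(\psi)=-E\langle e_-,fe_-\rangle+\kappa\,\ell(U_0\psi^0)+\kappa\,\ell(U_0v).
\]
By \eqref{eq:lU} and $X\le CE\sk$, this entry is $E$ times a regular functional for $|s|\le1$. The symmetry $\psi\mapsto\sigma_3\psi(-s,-t)$, $\kappa\mapsto-\kappa(-\cdot)$ gives the same for the other off-diagonal entry. It also gives \eqref{eq:n}, with $t$ replaced by $-t$ and $X$ by $E\sk$, for $(\Psi-\Psi^0)e_+$. The off-diagonal entries of the last integral in \eqref{eq:J} are therefore bounded by
\[
C\sk^2\tau\int_{-1}^1\big(\se(1-t)+E\se(1+t)\big)\big(\se(1+t)+E\se(1-t)\big)dt\le CE\sk^2 .
\]
So the off-diagonal entries of $F(0),F'(0),F^\dagger(0),F'^\dagger(0),\sJ$ are all $E$ times regular functionals. Formula \eqref{eq:H} returns a diagonal matrix when these five matrices are diagonal. By Taylor's formula, the off-diagonal part of $\sH$ is then a combination of their off-diagonal entries with regular coefficients. The diagonal part of $\sH$ vanishes by Proposition \ref{prop:sys}(3), for real $\kappa$ and hence for complex $\kappa$.
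\end{proof}

\section{Proof of the main result}
In \S\ref{ss:count} the eigenvalues of $\cD$ are characterized by a family of scalar forms, which is estimated from both sides in \S\ref{ss:bounds}. Theorem \ref{thm:main} and Corollary \ref{cor} are deduced in \S\ref{ss:proof}, and Proposition \ref{prop:opt} is proved in \S\ref{ss:opt}.

\subsection{A Sturm--Liouville problem}\label{ss:count}
Put $z=\alpha\zeta$ with $|\zeta|\le r$, so that
\[
\lambda=\lambda(\zeta)=E+\frac{\alpha\zeta}M,\qquad P_0(\zeta):=\frac{E+\lambda}{\alpha M},\qquad Z:=E^2-\lambda^2=-\alpha^2P_0(\zeta)\,\zeta .
\]
By Proposition \ref{prop:tr}, $P_0\asymp1$ for real $\zeta$. Define $W,P,A,R$, as functions of $(\kappa,\zeta)$, by
\[
\alpha^{-1}\sH(\kappa,\alpha\zeta)=\begin{pmatrix}W&A+iR\\A-iR&-P\end{pmatrix}.
\]
These four functionals are regular, uniformly in $m\in\R$. For $m\le-\tau_0$ this is Proposition \ref{prop:tun}, and for $m\ge-\tau_0$ it holds because $\alpha\asymp1$. They are real for real arguments. By Proposition \ref{prop:sys}(2), $A$ is odd in $\kappa$ and $W,P,R$ are even. Under $\kappa\mapsto\kappa(-\cdot)$, $W$ is invariant and $R$ changes sign. In particular, after decreasing $r$,
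\begin{equation}\label{eq:rough}
W+\zeta,\quad P-P_0,\quad R\quad\text{and their $\zeta$-derivatives are }\cO(\|\kappa\|_*^2).
\end{equation}

From now on $\kappa$ and $\zeta$ are real, and the coefficients are evaluated at $(\kappa_s,\zeta)$. The substitution $g=e^{-i\alpha\int_0^sA}(y,-i\tilde y)^\top$ turns \eqref{eq:sys} into
\begin{equation}\label{eq:real}
y'=\alpha(-Ry+P\tilde y),\qquad \tilde y'=\alpha(Wy+R\tilde y).
\end{equation}
The $L^2$ solutions of \eqref{eq:real} correspond to the kernel of the operator with form
\[
\fs_\zeta[y]:=\int_\R\Big(\frac{|y'+\alpha Ry|^2}{P}+\alpha^2W|y|^2\Big)ds,\qquad y\in H^1(\R).
\]

\begin{prop}\label{prop:count}
Assume {\rm(A)} and let $\delta$ be small. The eigenvalues of $\cD$ in $[0,E)$ are simple and of the form $\lambda(\zeta)>0$ with $-C\delta\le\zeta<0$. For $-r\le\zeta<0$ and $j\ge1$,
\[
\lambda_j<\lambda(\zeta)\iff\mu_j(\fs_\zeta)<0 .
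\]
\end{prop}

\begin{proof}
For $m\ge-\tau_0$ the location of the eigenvalues is given by Proposition \ref{prop:basic}. Let $m\le-\tau_0$, and let $\lambda\in[0,E)$ be an eigenvalue. Proposition \ref{prop:tun} gives $\sH=E\sigma_3-\lambda+\cO(E\delta)$. The $L^2$ solution of \eqref{eq:sys} thus satisfies
\[
(E-\lambda)\|g\|\le\|(\sigma_1p+E\sigma_3-\lambda)g\|\le CE\delta\|g\| ,
\]
and again $|\zeta|\le C\delta$. Simplicity follows from Proposition \ref{prop:sys}(1).

By (A), $\|\kappa_s\|_*\to0$ as $|s|\to\infty$. By \eqref{eq:rough}, the essential spectrum of $\fs_\zeta$ then starts at $-\alpha^2\zeta>0$. So $\lambda(\zeta)$ is an eigenvalue of $\cD$ exactly when $\mu_j(\fs_\zeta)=0$ for some $j$, and this $j$ is unique. The functions $\zeta\mapsto\mu_j(\fs_\zeta)$ are continuous. They are positive at $\zeta=-r$, where $W\ge r/2$.

Suppose $y\ne0$ and $\fs_\zeta[y]\le0$. Then $\|y'\|\le C\alpha\|y\|$. Since $\partial_\zeta P_0>0$, \eqref{eq:rough} gives
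\[
\partial_\zeta\fs_\zeta[y]\le-\alpha^2\|y\|^2+C\delta^2\big(\|y'\|^2+\alpha^2\|y\|^2\big)<0 .
\]
Hence $\fs_{\zeta'}[y]<0$ for all $\zeta'\in(\zeta,0)$. Applying this on the span of the first $j$ eigenfunctions, we see that $\mu_j(\fs_\zeta)\le0$ implies $\mu_j(\fs_{\zeta'})<0$. So $\mu_j(\fs_\zeta)$ has at most one zero $\zeta_j\in(-r,0)$, and it is negative precisely to the right of this zero. The zeros increase with $j$, and therefore $\lambda_j=\lambda(\zeta_j)$.
\end{proof}

\subsection{Upper and lower bounds}\label{ss:bounds}
We now identify the form $\fs_\zeta$ up to the admissible error.

\begin{prop}\label{prop:bounds}
For $-r\le\zeta\le0$ and $y\in H^1(\R)$,
\[
\big|P_0\,\fs_\zeta[y]-q_\alpha[y]-Z\|y\|^2\big|\le C\delta^2\big(\|y'\|^2+Z\|y\|^2\big)+C\alpha^2v_1[y].
\]
\end{prop}

\begin{proof}
The functional $R$ vanishes on constant curvatures, so $B_R(1,1)=0$. By \eqref{eq:even},
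\begin{equation}\label{eq:R}
|R|\le C\delta\big(\Delta(s)+\delta\|\kappa_s\|_*\big).
\end{equation}
Since $P_0/P=1+\cO(\delta^2)$, Young's inequality and \eqref{eq:av1} give
\[
\Big|\int_\R\frac{P_0}P|y'+\alpha Ry|^2ds-\|y'\|^2\Big|\le C\delta^2\|y'\|^2+C\alpha^2\cR[y].
\]
Let $B$ be the bilinear form associated by \eqref{eq:even} with $P_0(0)W(\cdot,0)$. By \eqref{eq:rough}, we have $W(\kappa_s,\zeta)=W(\kappa_s,0)-\zeta(1+\cO(\delta^2))$. Also $P_0(\zeta)=P_0(0)+\cO(\zeta)$. Hence
\begin{equation}\label{eq:W}
\alpha^2P_0W=Z\big(1+\cO(\delta^2)\big)+\alpha^2B(\kappa_s,\kappa_s)+\cO\big(\alpha^2\delta^2\|\kappa_s\|_*^2\big).
\end{equation}
In view of Proposition \ref{prop:av}, it only remains to show that
\begin{equation}\label{eq:B11}
B(1,1)=-\tfrac14 .
\end{equation}
This is an identity for each fixed $m$, so the remainders below may depend on $m$.

Let $\kappa\neq0$ be a small constant and $\zeta=0$. The function $e^{i\xi s}h^{-1/2}w(t)$ is a slow solution if $(T+\xi h^{-1}\sigma_1)w=Ew$. Let $\Lambda(\xi,\kappa)$ be the analytic branch of eigenvalues of $T+\xi h^{-1}\sigma_1$ issued from $E$. Then $\Lambda(0,\kappa)=E$ and $\Lambda(\xi,0)=(E^2+\xi^2)^{1/2}$. By Proposition \ref{prop:tr}(2),
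\[
\partial_\xi\Lambda(0,\kappa)=\langle\varphi_-,h^{-1}\varphi_+\rangle=-\frac{\alpha\kappa}{2E}+\cO(\kappa^2).
\]
Thus $\Lambda-E=\frac{\xi}{2E}\big(\xi-\alpha\kappa+\cO(\xi^2+\kappa^2)\big)$. We obtain two slow solutions, with $\xi=0$ and $\xi=\alpha\kappa+\cO(\kappa^2)$.

On the other hand, \eqref{eq:sys} now has constant coefficients with $R=0$, so its exponents are the roots of $(\xi+\alpha A)^2=-\alpha^2PW$. Comparing the squared differences of the roots, we get $-4\alpha^2PW=\alpha^2\kappa^2+\cO(\kappa^3)$. This is \eqref{eq:B11}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{ss:proof}
Write $q^\pm:=q_\alpha\pm C_0\alpha^2v_\eps$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:basic} and \ref{prop:count}, only \eqref{eq:main} is left. Since $v_1$ contains the term $\delta^2\kappa^2$, Proposition \ref{prop:bounds} gives, for $C_0$ large and $\delta_0$ small,
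\[
(1-C\delta^2)\big(q^-[y]+Z\|y\|^2\big)\le P_0\,\fs_\zeta[y]\le(1+C\delta^2)\big(q^+[y]+Z\|y\|^2\big).
\]
As $\zeta$ runs over $[-r,0)$, the number $Z$ covers an interval $(0,c\alpha^2]$. For all these $Z$, Proposition \ref{prop:count} yields
\[
\mu_j(q^+)<-Z\ \Longrightarrow\ \lambda_j^2-E^2<-Z\ \Longrightarrow\ \mu_j(q^-)<-Z .
\]
The potentials of $q^\pm$ are $\cO(\alpha^2\delta^2)$ and vanish at infinity. Together with Proposition \ref{prop:count}, this shows that $\mu_j(q^\pm)$ and $\lambda_j^2-E^2$ lie in $[-C\delta\alpha^2,0]\subset(-c\alpha^2,0]$. Inequality \eqref{eq:main} follows for $\eps=1$, and by dilation for every $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
\eqref{c1} The Sobolev inequality on unit intervals gives $v_\eps[y]\le C_\kappa(\eps^2+w_\eps)\|y\|_{H^1}^2$. The forms $q_\alpha,q^\pm$ have non-positive min-max values and potentials bounded by $C\|\kappa\|_\infty^2$. So $\|y\|_{H^1}\le C_\kappa\|y\|$ on almost optimal subspaces for any of them. Hence
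\[
|\mu_j(q^\pm)-\mu_j(q_\alpha)|\le C_\kappa\alpha^2(\eps^2+w_\eps).
\]
Next, $x_j:=\lambda_j^2-E^2/\eps^2$ satisfies $\eps^2|x_j|\le C\alpha^2\delta^2\le CE^2\delta^2$. Therefore
\begin{equation}\label{eq:root}
\lambda_j=\frac E\eps+\frac{\eps x_j}{2E}+\cO\Big(\frac{\eps^3x_j^2}{E^3}\Big).
\end{equation}
The last term is $\cO(\alpha^2E^{-1}\eps^3\|\kappa\|_\infty^4)$, which proves \eqref{eq:asym}. The convergence $w_\eps\to0$ follows from (A) and the continuity of translations in $L^2_{\rm loc}$. For $\kappa\in H^1_{\rm loc}$ and $\eps\le1$ one has $w_\eps\le C\eps^2\sup_a\int_a^{a+1}|\kappa'|^2$.

\eqref{c2} The potentials $V$ of $q^\pm$ converge to $V_0=-\kappa^2/\pi^2$ in $L^1((1+|s|)ds)$. By Sturm's theorem, the number of negative eigenvalues of $-\frac{d^2}{ds^2}+V$ is the number of zeros of the solution of
\[
y_V(s)=1+\int_{-\infty}^s(s-x)V(x)y_V(x)\,dx .
\]
By Gronwall's lemma, $y_V\to y_{V_0}$ uniformly on half-lines $(-\infty,a]$, and $y_V'\to y_{V_0}'$ uniformly on $\R$. Fix a large $a$. For small $\eps$, the function $y_V$ has exactly $J$ zeros in $(-\infty,a]$. It has at most one in $[a,\infty)$, because $\int_a^\infty s|V|\,ds<1$. If $y_{V_0}$ is unbounded, then $y_{V_0}'(+\infty)\ne0$. In this case $y_V'$ has the sign of $y_V(a)$ on $[a,\infty)$, and there is no further zero. We conclude by \eqref{eq:main}.

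\eqref{c3} The potentials of $q^\pm$ are $\alpha^2V^\pm$, where $V^\pm\to-\kappa^2/4$ in $L^1(\R)$ and $\alpha\to0$. Let $a:=\alpha^2\|\kappa\|_{L^2}^2/8$. The inequality $\|y\|_\infty^2\le\|y\|\|y'\|$ gives
\[
\mu_1(q^-)\ge-\tfrac14\alpha^4\|V^-\|_{L^1}^2=-a^2(1+o(1)).
\]
The test function $e^{-a|s|}$ gives $\mu_1(q^+)\le-a^2(1+o(1))$. By \eqref{eq:root}, $E/\eps-\lambda_1\sim\eps a^2/(2E)$. It remains to insert $\alpha\sim2E$ and $E\sim2|m|\eps e^{-2|m|\eps}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:opt}}\label{ss:opt}
Let $m=0$, and return to the strip of half-width $1$. Put $\widehat B:=\alpha^2B$, extended by continuity to all functions $u(x)$ with $\|u\|_*<\infty$. We first show that
\begin{equation}\label{eq:c1}
c_1:=\widehat B(x,x)-\widehat B(1,x^2)>0 .
\end{equation}

Fix $\xi>0$, let $l:=2\pi/\xi$, and take the curvature $a\cos\xi s$ with $a\to0$. In this part of the proof remainders may depend on $\xi$. On $l$-periodic functions, $E=\frac\pi4$ is a simple isolated eigenvalue of $D_0$. Second order perturbation theory for $D_0-\lambda-a\cos(\xi s)U_\lambda$ gives a periodic solution at an energy $\lambda$ with
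\[
E^2-\lambda^2=\frac{a^2}2b(\xi)+\cO(a^3),\qquad b(\xi):=2E\Big\langle U_E\varphi_+,\frac{T+E}{\xi^2+T^2-E^2}\,U_E\varphi_+\Big\rangle .
\]
The eigenvalues of $T$ are $\frac\pi4+\frac{n\pi}2$, $n\in\mathbb Z$, with eigenfunctions $\frac12e^{i(\frac\pi4+\frac{n\pi}2)(t+1)\sigma_2}(1,1)^\top$. In this basis the coefficients of $U_E\varphi_+=-\frac i2\sigma_2\varphi_+$ have modulus $1/(\pi|n|)$ for odd $n$, and vanish for even $n$. Thus
\[
b(\xi)=\sum_{n\text{ odd},\,n\ne-1}\frac{n+1}{n^2\big(4\xi^2+\pi^2n(n+1)\big)} .
\]

The periodic solution is slow, so \eqref{eq:sys} has a periodic solution. Since $A$ is odd and its linear part has mean zero, $\int_0^lA\,ds=\cO(a^3)$. The monodromy matrix of \eqref{eq:real} has determinant $1$ and the eigenvalue $e^{i\alpha\int_0^lA}$, so its trace is $2+\cO(a^6)$. On the other hand, the matrix of \eqref{eq:real} differs by $\cO(a^2)$ from the constant nilpotent matrix obtained for $a=0$. Duhamel's formula then shows that the trace is $2+l\int_0^l\alpha^2P_0W\,ds+\cO(a^4)$. So the mean of \eqref{eq:W} over a period is $\cO(a^4)$, which means that
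\[
\widehat B(\cos\xi x,\cos\xi x)+\widehat B(\sin\xi x,\sin\xi x)=-b(\xi).
\]
Letting $\xi\to0$ gives $\widehat B(1,1)=-\pi^{-2}$, in agreement with \eqref{eq:B11}. Comparing the coefficients of $\xi^2$ gives
\[
c_1=\frac4{\pi^4}\sum_{n\text{ odd},\,n\ne-1}\frac1{n^4(n+1)}=\frac4{\pi^4}\Big(\frac12-\sum_{n\text{ odd},\,n\ge3}\frac2{n^4(n^2-1)}\Big)>0 ,
\]
which is \eqref{eq:c1}.

Now let $k:=\beta\kappa_0$ be the curvature in the statement. For small $\beta$ the curve is a graph, so (B) holds for small $\eps$. The dilated curvature is $\kappa=\eps k(\eps\,\cdot)$. Below, $\cO_k$ and $C_k$ may depend on $k$, while $C$ remains absolute. Since $\widehat B(1,x)=0$ by reflection invariance, Taylor's formula gives
\begin{gather*}
\widehat B(\kappa_s,\kappa_s)=-\frac{\kappa^2}{\pi^2}+c_1\kappa'^2+\widehat B(1,x^2)(\kappa\kappa')'+\cO_k(\eps^5),\\
\Delta\le C|\kappa'|+C_k\eps^3,\qquad\|\kappa_s\|_*\le C|\kappa(s)|+C_k\eps^2 .
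\end{gather*}
Insert this in \eqref{eq:R} and \eqref{eq:W}, and integrate the term $(\kappa\kappa')'$ by parts. Using $C\delta|\kappa'||y||y'|\le\frac{c_1}2\kappa'^2|y|^2+C'\delta^2|y'|^2$, we obtain
\[
P_0\,\fs_\zeta[y]\ge(1-C\delta^2)\int_\R\Big(|y'|^2+\Big(Z-\frac{\kappa^2}{\pi^2}+\frac{c_1}2\kappa'^2-C\delta^2\kappa^2-C_k\eps^5\Big)|y|^2\Big)ds .
\]
Apply Proposition \ref{prop:count} as in \S\ref{ss:proof} and undo the dilation. The eigenvalue $\mu_1(q_e)<0$ is simple and isolated. Let $y_1>0$ be its normalized eigenfunction. First order perturbation theory yields
\[
\lambda_1^2-\frac{E^2}{\eps^2}\ge\mu_1(q_e)+\eps^2\int_\R\Big(\frac{c_1}2k'^2-C\|k\|_\infty^2k^2\Big)y_1^2\,ds+\cO_k(\eps^3).
\]
Since $\mu_1(q_e)^2\le\|k\|_\infty^2\int k^2y_1^2$, formula \eqref{eq:root} shows that the lower limit in Proposition \ref{prop:opt} is at least
\[
\frac{2\beta^2}\pi\int_\R\Big(\frac{c_1}2\kappa_0'^2-C\beta^2\|\kappa_0\|_\infty^2\kappa_0^2\Big)y_1^2\,ds .
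\]
As $\beta\to0$, the ratio $y_1''/y_1$ tends to $0$ uniformly, and so does $y_1'/y_1$ to the left of $\operatorname{supp}\kappa_0$. Hence the ratio of the maximum to the minimum of $y_1$ on $\operatorname{supp}\kappa_0$ tends to $1$. The integral is therefore positive for small $\beta$.\qed

\end{document}
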